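\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Cont}{Cont}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathcal{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Orderability and translated points]{On the stable equivalence\\ of orderability and existence of translated points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for Liouville fillable contact manifolds, orderability and the existence of translated points become equivalent after stabilization by cotangent bundles of tori. More precisely, for every Liouville manifold $W$ and every large enough $N$, the following properties of the contact boundary of $W \times T^*\T^N$ are equivalent: it is orderable; it is strongly orderable; every contactomorphism contact isotopic to the identity has a translated point for every contact form; every such contactomorphism has infinitely many; every such contactomorphism has a translated chain. They hold exactly when the skeleton of $W \times T^*\T^N$ is not displaceable. The proofs are explicit constructions and use no Floer theory.
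\end{abstract}

\maketitle

\section{Introduction}

Consider a closed cooriented contact manifold $M$, and the identity component $\Cont_0(M)$ of its contactomorphism group. Following Eliashberg and Polterovich \cite{EP}, $M$ is \emph{orderable} if $\Cont_0(M)$ contains no contractible positive loop. Following Liu \cite{Liu}, it is \emph{strongly orderable}\footnote{Some authors use this term for the absence of positive loops in $\Cont_0(M)$, contractible or not. That notion plays no role here.} if the diagonal of the contact product $M \times M \times \R$ is not the base point of a contractible positive loop of Legendrian submanifolds. Taking graphs shows that the second property implies the first.

Fix a contact form $\alpha$, with Reeb flow $R_t$. The conformal factor of a contactomorphism $\phi$ is the function $g$ with $\phi^*\alpha = e^g\alpha$. Sandon \cite{San12} called $x$ a \emph{translated point} of $\phi$ if $g(x) = 0$ and $\phi(x)$ lies on the Reeb orbit of $x$. She conjectured in \cite{San13} that every $\phi \in \Cont_0(M)$ has at least as many translated points as a function on $M$ must have critical points. Allais and Arlove related these notions as follows.

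\begin{thm}[Translated points {\cite[Corollary 1.5]{AA}}]\label{thm:AA}
If $M$ is strongly orderable then every $\phi \in \Cont_0(M)$ has a translated point with respect to every contact form.
\end{thm}

Orderability and the existence of translated points thus have a common sufficient condition. They also go together in examples. Both hold when $M$ has a Liouville filling with non-zero symplectic homology \cite{AM, CCD}. Both fail on the standard spheres of dimension at least three, by Eliashberg, Kim and Polterovich \cite{EKP} and by Cant \cite{Cant}. Both fail again on further manifolds found by Hedicke and Shelukhin \cite{HS} and by Hedicke \cite{He}.

The problem of explaining this agreement is raised in \cite{HS} and by Mazzucchelli and Sandon \cite{MS}, and the implication from orderability to translated points is part of a conjecture in \cite{AA}. As far as we know, the literature contains no argument that starts from one of the two properties and arrives at the other. We give such arguments in both directions, at the cost of a stabilization.

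Our result also covers the translated chains of \cite{FSZ, MS}. Let $(\phi_0, \dots, \phi_{l-1})$ be a sequence of contactomorphisms, with conformal factors $g_j$. A \emph{translated chain} of this sequence is a tuple $(x_j)_{j \in \Z/l}$ of points such that
\[
\sum_j g_j(x_j) = 0 \qquad \text{and} \qquad x_{j+1} = R_{t_j} \circ \phi_j \, (x_j)
\]
for some real numbers $t_j$. It is \emph{symmetric} if the $t_j$ can be chosen all equal, and \emph{flat} if every $g_j(x_j)$ vanishes. A translated chain of a single contactomorphism $\phi$ is one of a sequence $(\phi, \dots, \phi)$ of any length $l \geq 1$. The chains of length one are the translated points.

By a \emph{Liouville manifold} $(W, \lambda)$ we mean the completion of a compact connected Liouville domain of positive dimension. We write $\Sk(W)$ for its skeleton and $\partial W$ for its ideal contact boundary, and we set
\[
W_N = W \times T^*\T^N \,, \qquad M_N = \partial W_N \,.
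\]
The skeleton of $W_N$ is $\Sk(W) \times \T^N$. A compact set is \emph{displaceable} if it is disjoint from its image under some compactly supported Hamiltonian diffeomorphism.

\begin{thm}[Stable equivalence]\label{thm:main}
For every Liouville manifold $W$ there is an integer $N_0 \geq 2$ such that, for every $N \geq N_0$, the following statements are equivalent.
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item $M_N$ is orderable.
\item $M_N$ is strongly orderable.
\item For every contact form, every $\phi \in \Cont_0(M_N)$ has a translated point.
\item For every contact form, every finite sequence in $\Cont_0(M_N)$ has infinitely many symmetric translated chains. In particular, every $\phi \in \Cont_0(M_N)$ has infinitely many translated points.
\item For every contact form, every $\phi \in \Cont_0(M_N)$ has a translated chain of some length.
\item $\Sk(W_N)$ is not displaceable in $W_N$.
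\end{enumerate}
Moreover, either these statements hold for all $N \geq 2$ or they fail for all $N \geq N_0$.
\end{thm}

On these closed contact manifolds, Sandon's conjecture therefore holds for all contact forms if and only if the manifold is orderable. The existence of flat translated chains for all contactomorphisms lies between (iii) and (v), so it is equivalent to orderability too.

Both alternatives occur. The second holds if $W$ has a factor $\mathbb{C}$. The first holds if $W$ contains a closed exact Lagrangian submanifold, by Gromov's theorem \cite{Gr}, because the Liouville flow shrinks every compact set into any neighbourhood of the skeleton.

Theorem \ref{thm:main} follows from three constructions, each valid for every Liouville manifold $W$.

\begin{thm}[Legendrian loops give displacements]\label{thm:A}
If $\partial W$ is not strongly orderable then $\Sk(W_N)$ is displaceable for some $N$.
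\end{thm}

\begin{thm}[Displacements give positive loops]\label{thm:B}
If $\Sk(W)$ is displaceable then $\partial(W \times T^*S^1)$ is not orderable.
\end{thm}

\begin{thm}[Positive loops remove translated chains]\label{thm:C}
If $\partial W$ is not orderable then some element of $\Cont_0\big(\partial(W \times T^*S^1)\big)$ has no translated chain, of any length, with respect to any contact form invariant under the rotations of $S^1$.
\end{thm}

The closest earlier results are these. Under the hypothesis of Theorem \ref{thm:A}, Chantraine, Colin and Dimitroglou Rizell \cite{CCD} proved that the symplectic homology of $W$ vanishes; see also \cite{CHK}. Theorem \ref{thm:A} replaces this algebraic conclusion by a geometric one, from which a positive loop can be rebuilt. For $W = \mathbb{C}$, Theorem \ref{thm:B} is the non-orderability of $S^1 \times S^2$, proved in \cite{HS} along with other subcritical cases. The contactomorphisms without translated points in \cite{Cant, HS, He} come from contracting contact flows and a displacement property of their attractors. In Theorem \ref{thm:C} the only input is the loop.

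The main ideas are as follows.

For Theorem \ref{thm:A}, a Legendrian loop lets us move the diagonal of a product, but through Lagrangian correspondences that need not be graphs. We cut this motion into short steps generated by functions $H(x)G(y)$. Each step can be performed by Hamiltonian diffeomorphisms after adding one factor $T^*S^1$. This imitates the way generating functions acquire fibre variables \cite{Sik}.

For Theorem \ref{thm:B}, the displacement shows that the flows of certain Hamiltonians supported off the zero section of $T^*S^1$ are arbitrarily slow compared with the Reeb flow. Three conjugates of such a Hamiltonian have positive sum, and they almost commute in a large cyclic cover. This cover is contactomorphic to the original manifold. The argument is a contact relative of the estimates on partitions of unity in \cite{EPZ}, and as in \cite{HS} the loop comes from shortening the Reeb flow.

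For Theorem \ref{thm:C}, we extend the loop to $W$ so that its Hamiltonian is positive everywhere, including on the skeleton. A homogeneous version of its suspension strictly decreases the momentum of $T^*S^1$, which the Reeb flow preserves. Suspensions of contractible loops were used for displacement and squeezing in \cite{EP, EKP, EnP}.

\begin{rmk}
We do not decide whether (i) and (iii) are equivalent on every closed contact manifold, and the proof gives no bound on $N_0$ in terms of $\dim W$. Some stabilization is needed for the equivalence with (vi): the skeleton of $\mathbb{C}$ is displaceable, while $S^1$ is orderable. Stabilization is also known to affect displaceability itself \cite{MaS}.
\end{rmk}

Section \ref{s:prelim} fixes conventions and contains two lemmas on extending loops from $\partial W$ to $W$. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{s:A}, \ref{s:B} and \ref{s:C}, and Theorem \ref{thm:main} in Section \ref{s:proof}.

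\section{Contractible loops on Liouville manifolds}\label{s:prelim}

We write $S^1 = \R/\Z$ and $Y = T^*S^1$, with coordinates $(q,p)$ and Liouville form $p\,dq$. Hamiltonian vector fields are defined by $\iota_{X_H}\omega = -dH$, so that on $Y$ we have $\dot q = \partial_pH$ and $\dot p = -\partial_qH$. The flow of an autonomous $H$ is denoted $\varphi_H^t$. A Hamiltonian isotopy can be cut off without changing it on a given compact set, so to displace a compact set we may use any Hamiltonian with complete flow.

To keep track of additive constants, for an exact symplectic manifold $(V, \lambda)$ we work in the group $\Q(V)$ of diffeomorphisms of $V \times \R$ that preserve $dz + \lambda$. Each of them covers a symplectomorphism of $V$, denoted by the same letter. The Hamiltonian of a smooth path $f_t$ in $\Q(V)$ is the function $H_t$ on $V$ given by $H_t \circ f_t = (dz + \lambda)(\partial_tf_t)$. Conversely, every Hamiltonian with complete flow generates such a path. Constants generate the translations in $z$, which act trivially on $V$. If $f_t$ and $g_t$ have Hamiltonians $H_t$ and $G_t$, then $f_tg_t$, $f_t^{-1}$ and $hf_th^{-1}$ have Hamiltonians
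\[
H_t + G_t \circ f_t^{-1} \,, \qquad -H_t \circ f_t \,, \qquad H_t \circ h^{-1} \,.
\]

A \emph{contraction} is a smooth family $f_{t,s}$, for $(t,s) \in S^1 \times [0,1]$, with $f_{t,0} = \id$. It is \emph{based} if moreover $f_{0,s} = \id$. Its \emph{generator} $E_{t,s}$ is the Hamiltonian of the path $s \mapsto f_{t,s}$, and its \emph{momentum} $F_t$ is the Hamiltonian of the loop $t \mapsto f_{t,1}$. Evaluating $d(dz + \lambda)$ on $(\partial_sf, \partial_tf)$ and integrating in $s$ gives the standard identity
\begin{equation}\label{eq:momentum}
F_t \circ f_{t,1} = \int_0^1 (\partial_tE_{t,s}) \circ f_{t,s} \; ds \,.
\end{equation}

Suppose now that $V$ is a Liouville manifold, with Liouville vector field $Z$. For $\rho > 0$ we write $\rho \cdot x$ for the image of $x$ under the flow of $Z$ at time $\log\rho$. A function $H$ is \emph{homogeneous} if $H(\rho \cdot x) = \rho H(x)$. For any $H$, the function $\rho H(\rho^{-1} \cdot x)$ generates the conjugate of the flow of $H$ by this scaling.

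The set $V^\times = V \smallsetminus \Sk(V)$ is the symplectization of $\partial V$. We identify contact isotopies of $\partial V$ with their lifts to $V^\times$. These preserve $\lambda$ and have homogeneous Hamiltonians, and positive isotopies correspond to positive Hamiltonians. Contact forms correspond to positive homogeneous functions $H$ by $\alpha = \lambda/H$. The Reeb flow then lifts to $\varphi_H^t$, and a contactomorphism $\phi$ with conformal factor $g$ satisfies $H \circ \phi = e^{-g}H$.

We fix a smooth positive homogeneous function $r$ on $V^\times$ and extend it by zero on the skeleton, so that it is continuous and proper on $V$. A family of Hamiltonians on $V$ is \emph{admissible} if it is homogeneous outside a fixed compact set, and a contraction is admissible if its generator is. Admissible Hamiltonians have complete flows, which in bounded time change $1 + r$ by a bounded factor. Admissibility is preserved by products and inverses.

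The first lemma says that extending a contractible loop over the skeleton costs arbitrarily little.

\begin{lemma}[Extension]\label{lem:ext}
Let $L$ be a closed subset of a Liouville manifold $V$, invariant under scaling, and let $\ell$ be a continuous homogeneous function on $V$. Let $f_{t,s}$ be a based contraction in $\Cont_0(\partial V)$ whose momentum satisfies $F_t \geq \ell$ on $f_{t,1}(L \cap V^\times)$. Then for every $\epsilon > 0$ there is an admissible based contraction $\bar f_{t,s}$ in $\Q(V)$ whose momentum satisfies
\[
\bar F_t \geq \ell - \epsilon \quad \text{ on } \bar f_{t,1}(L) \,.
\]
\end{lemma}

\begin{proof}
Let $E$ be the generator of $f$, and let $\chi$ be a smooth function that vanishes near $\Sk(V)$ and equals $1$ on $\{r \geq 1\}$. Since $E_{0,s} = 0$, the function $\bar E = \chi E$ generates an admissible based contraction $\bar f$.

For $R$ large, the trajectories of $E$ that end in $\{r \geq R\}$ stay in $\{r > 1\}$. On $\{r \geq R\}$ we thus have $\bar f_{t,1}^{-1} = f_{t,1}^{-1}$ and, by \eqref{eq:momentum}, $\bar F_t = F_t$. As $\{r \leq R\}$ is compact, there is $C > 0$ such that $\bar F_t \geq \ell - C$ on $\bar f_{t,1}(L)$.

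Now replace $\bar E$ by $\rho\bar E(\rho^{-1} \cdot x)$. The momentum becomes $\rho\bar F(\rho^{-1} \cdot x)$, and the set $\bar f_{t,1}(L)$ becomes $\rho \cdot \bar f_{t,1}(L)$. So $C$ is replaced by $\rho C$, and we take $\rho = \epsilon/C$.
\end{proof}

The second lemma provides the positivity that pays for this cost. Spreading positivity by conjugation is an idea from \cite{EP}.

\begin{lemma}[Spreading]\label{lem:spread}
Let $W$ be a Liouville manifold. There are an admissible function $b$ with $0 \leq b \leq r$, elements $h_1, \dots, h_m$ of $\Q(W)$ generated by compactly supported Hamiltonians, and constants $c_0, \eta_0 > 0$ with the following property. For $b_i = b \circ h_i^{-1}$, the Hamiltonian of the path
\[
g_u = \varphi_{b_1}^{-u} \circ \cdots \circ \varphi_{b_m}^{-u} \,, \qquad u \in [0, \eta_0] \,,
\]
is at most $-c_0(1 + r)$.
\end{lemma}

\begin{proof}
Take $b = \chi r$, with $\chi$ as in the previous proof and $0 \leq \chi \leq 1$. Compactly supported Hamiltonian diffeomorphisms act transitively on $W$. So we can choose $h_1 = \id, h_2, \dots, h_m$ such that the sets $h_i(\{r > 1\})$ cover the compact set $\{r \leq 1\}$. The opposite of the Hamiltonian of $g_u$ is
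\[
\sum_{i=1}^m b_i \circ \varphi_{b_{i-1}}^{u} \circ \cdots \circ \varphi_{b_1}^{u} \,.
\]
All terms are non-negative, and the first equals $r$ on $\{r \geq 1\}$. On $\{r \leq 1\}$ the sum is positive for $u = 0$, hence bounded below by a positive constant for small $u$.
\end{proof}

\section{From positive loops of the diagonal to displacement of the skeleton}\label{s:A}

In this section we prove Theorem \ref{thm:A}. Let $\overline W = (W, -\lambda)$ and $V = \overline W \times W$, with points $(x,y)$ and diagonal $\Delta$. The contact product of $\partial W$ is the open subset of $\partial V$ whose symplectization is $W^\times \times W^\times$, and $\Delta \cap V^\times$ is the cone over its Legendrian diagonal. An element $h$ of $\Q(W)$ defines elements $\id \times h$ and $h \times h$ of $\Q(V)$. Throughout the section, $r$ denotes the function chosen on $W$.

\begin{prop}\label{prop:diagloop}
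If $\partial W$ is not strongly orderable then there is a contraction $\Phi_{t,s}$ in $\Q(V)$ whose momentum is positive on $\Phi_{t,1}(\Delta)$ for all $t$.
\end{prop}

\begin{proof}
We use the notation of Lemma \ref{lem:spread}. Take a smooth based homotopy from the constant loop to a positive loop of the Legendrian diagonal. The Legendrian isotopy extension theorem, applied in $s$ with parameter $t$, realizes it by a contraction $f_{t,s}$ with compact support in the contact product. After replacing $f_{t,s}$ by $f_{t,s}f_{0,s}^{-1}$ and extending by the identity, this is a based contraction in $\Cont_0(\partial V)$. By positivity and compactness, its momentum is at least $\eta\,r(y)$ on $f_{t,1}(\Delta \cap V^\times)$, for some $\eta \in (0, \eta_0]$.

Let $\bar f$ be given by Lemma \ref{lem:ext} for $L = \Delta$, $\ell = \eta\,r(y)$ and $\epsilon = c_0\eta/2m$. Set
\[
f^i_{t,s} = (h_i \times h_i)\, \bar f_{t,s}\, (h_i \times h_i)^{-1} \,.
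\]
Since $h_i \times h_i$ preserves $\Delta$ and $b \leq r$, the momentum of $f^i$ satisfies
\begin{equation}\label{eq:Fi}
F^i_t \geq \eta\, b_i(y) - \epsilon \quad \text{ on } f^i_{t,1}(\Delta) \,.
\end{equation}
Write $a_i^u = \id \times \varphi_{b_i}^{-u}$, and consider the following paths, parametrized by $t \in [0,1]$:
\[
\gamma^i_{t,s} = a_1^{s\eta} \cdots a_{i-1}^{s\eta}\, a_i^{st\eta}\, f^i_{t,s} \quad (1 \leq i \leq m) \,, \qquad
\gamma^{m+1}_{t,s} = \id \times g_{s(1-t)\eta} \,.
\]
For each $s$ they fit together into a closed path, which is constant for $s = 0$.

Let $s = 1$ and $d \in \Delta$. For $i \leq m$, the Hamiltonian of $\gamma^i$ at the point $\gamma^i_{t,1}(d)$ equals the value of $F^i_t - \eta\, b_i(y)$ at $f^i_{t,1}(d)$. By \eqref{eq:Fi} it is at least $-\epsilon$. The Hamiltonian of $\gamma^{m+1}$ is everywhere at least $c_0\eta$.

Concatenate the $m+1$ paths, using non-decreasing reparametrizations that are constant near the ends. We obtain a contraction whose momentum is bounded below on the image of $\Delta$ by a smooth function $\nu(t)$, with
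\[
\bar\nu := \int_0^1 \nu(t)\,dt = c_0\eta - m\epsilon > 0 \,.
\]
Finally, compose with the translation in $z$ by $s\int_0^t(\bar\nu - \nu)$, which is periodic in $t$. The lower bound becomes $\bar\nu$.
\end{proof}

The next result converts motions of the diagonal into Hamiltonian diffeomorphisms. It does not require exactness.

\begin{prop}\label{prop:dilation}
Let $K$ be a compact subset of a symplectic manifold $P$. If some Hamiltonian diffeomorphism of $\overline P \times P$ sends $K \times K$ to a set disjoint from the diagonal, then $K \times \T^N$ is displaceable in $P \times T^*\T^N$ for some $N$.
\end{prop}

\begin{proof}
\emph{A model in $Y$.} The curves $L = \{p = 0\}$ and $L' = \{p = \sin 2\pi q\}$ are Hamiltonian isotopic and meet transversely at two points. Near each of them, $L'$ is a graph $q = \kappa(p)$. Choose compactly supported functions $u$ and $v$ on $Y$ such that $u = q - \kappa(p)$ and $v = p$ near each of the two points. There $(u,v)$ are coordinates in which
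\[
L = \{v = 0\} \,, \quad L' = \{u = 0\} \,, \quad X_u = -\partial_v \,, \quad X_v = \partial_u \,.
\]
Small perturbations of $L$ and $L'$ can meet only near $L \cap L'$. Hence there is $\delta > 0$ such that
\begin{equation}\label{eq:cross}
\varphi_u^{a}(L) \cap \varphi_v^{-a'}(L') \subset \{\, u = -a' ,\; v = -a \,\} \qquad \text{whenever } |a|, |a'| \leq \delta \,.
\end{equation}

\emph{Elementary maps.} Call a diffeomorphism of $\overline P \times P$ \emph{elementary} if it is the time-one map of $H(x)G(y)$, where $H$ and $G$ are compactly supported and $|H|, |G| \leq \delta$. Both $H(x)$ and $G(y)$ are constant along the flow, so such a map has the form
\begin{equation}\label{eq:elementary}
\Psi(x,y) = \big(\, \varphi_H^{-G(y)}(x) \,,\, \varphi_G^{H(x)}(y) \,\big) \,.
\end{equation}
Every compactly supported Hamiltonian diffeomorphism of $\overline P \times P$ is a uniform limit of finite compositions of elementary maps. Indeed, freezing time on short intervals reduces the claim to autonomous Hamiltonians. Such a Hamiltonian is a $\mathcal{C}^2$-limit of finite sums of products $H(x)G(y)$, supported in a fixed compact set. The Lie--Trotter formula approximates the flow of a sum by compositions of flows of its terms. Finally, the time-one map of $HG$ is the $n^2$-th power of that of $(H/n)(G/n)$.

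Since $K \times K$ is compact and the diagonal is closed, we can therefore find elementary maps $\Psi_1, \dots, \Psi_N$ such that $\Psi_N \circ \cdots \circ \Psi_1\,(K \times K)$ misses the diagonal.

\emph{One factor $Y$ for each elementary map.} For subsets $A$ and $B$ of $P \times Y^j$ define
\[
A \odot B = \{\, (x,y) \in P \times P \;|\; (x,w) \in A \text{ and } (y,w) \in B \text{ for some } w \in Y^j \,\} \,.
\]
We construct by induction sets $A_j, B_j \subset P \times Y^j$, both Hamiltonian isotopic to $K \times \T^j$, with
\begin{equation}\label{eq:induction}
A_j \odot B_j \subset \Psi_j \circ \cdots \circ \Psi_1\,(K \times K) \,.
\end{equation}
Start with $A_0 = B_0 = K$. Suppose that $\Psi_{j+1}$ is generated by $H(x)G(y)$. Write points of $P \times Y^j \times Y$ as $(x,w,\zeta)$, and let $f$ and $f'$ be the time-one maps of $H(x)u(\zeta)$ and $-G(x)v(\zeta)$. Explicitly,
\[
f(x,w,\zeta) = \big( \varphi_H^{u(\zeta)}(x),\, w,\, \varphi_u^{H(x)}(\zeta) \big) \,, \qquad
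f'(y,w',\zeta') = \big( \varphi_G^{-v(\zeta')}(y),\, w',\, \varphi_v^{-G(y)}(\zeta') \big) \,.
\]
Set $A_{j+1} = f(A_j \times L)$ and $B_{j+1} = f'(B_j \times L')$.

Take $(x,w,\zeta) \in A_j \times L$ and $(y,w',\zeta') \in B_j \times L'$ whose images have the same component in $Y^j \times Y$. Then $w = w'$, so $(x,y) \in A_j \odot B_j$. Moreover $\varphi_u^{H(x)}(\zeta) = \varphi_v^{-G(y)}(\zeta')$. As $u$ and $v$ are preserved by their own flows, \eqref{eq:cross} gives $u(\zeta) = -G(y)$ and $v(\zeta') = -H(x)$. By \eqref{eq:elementary}, the components in $P$ of the two images form the pair $\Psi_{j+1}(x,y)$. This proves \eqref{eq:induction} for $j+1$.

For $j = N$ the set $A_N \odot B_N$ misses the diagonal, which means that $A_N \cap B_N = \emptyset$. Hence $K \times \T^N$ is displaceable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $P = W \times Y$ and $K = \Sk(W) \times \{p = 0\}$, and write points of $\overline P \times P$ as $(x,q,p\,;y,q',p')$. Let $E$ and $F$ be the generator and the momentum of the contraction $\Phi$ of Proposition \ref{prop:diagloop}. Regard $E_{q',s}(x,y)$ as a Hamiltonian on $\overline P \times P$ with time $s$.

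Its flow fixes $q$, $p$ and $q'$, and moves $(x,y)$ by $\Phi_{q',s}$. In particular it is complete. By \eqref{eq:momentum}, at time one it changes $p'$ by $-F_{q'}\big(\Phi_{q',1}(x,y)\big)$. It thus sends the diagonal into $\{p' < p\}$, which is disjoint from $K \times K$. Proposition \ref{prop:dilation} applies to the inverse of the time-one map, and shows that $K \times \T^N = \Sk(W_{N+1})$ is displaceable for some $N$.
\end{proof}

\section{From displacement of the skeleton to positive loops}\label{s:B}

We now prove Theorem \ref{thm:B}. In this section flows on a closed contact manifold are regarded as paths in the universal cover of $\Cont_0$, and $f \leq g$ means that there is a non-negative path from $f$ to $g$ in this cover. The relation is transitive and bi-invariant, and inequalities lift to finite covers of the manifold. A pointwise inequality between two Hamiltonians gives the same inequality between the end points of their flows. In particular, if $H > 0$ then every element lies between $\varphi_H^{-\mu}$ and $\varphi_H^{\mu}$ for some $\mu > 0$.

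If $H > 0$ and $\varphi_H^a \leq \id$ for some $a > 0$, then the manifold is not orderable. Indeed, let $\gamma_t$ be a non-negative path from $\id$ to $\varphi_H^{-a}$, constant near its ends. Then $\varphi_H^{at}\gamma_t$ is a contractible positive loop.

For an integer $k \geq 1$ let
\[
M^{(k)} = \partial\big(W \times T^*(\R/k\Z)\big) \,.
\]
This is a $k$-fold cover of $M^{(1)} = M_1$. It is also contactomorphic to $M_1$, through $(q,p) \mapsto (q/k, kp)$. So it suffices to show that some $M^{(k)}$ is not orderable.

Let $\Omega = \big( ([0,\infty) \times \R) \smallsetminus \{0\} \big) \times S^1$, with coordinates $(r,p,\tau)$. The formula
\[
\pi_k(x,q,p) = \big( r(x), p, q/k \big)
\]
defines a map from the symplectization of $M^{(k)}$ to $\Omega$. Call a smooth function $A$ on $\Omega$ \emph{reduced} if it is homogeneous of degree one in $(r,p)$ and independent of $r$ near $\{r = 0\}$. Then $A \circ \pi_k$ is a smooth homogeneous Hamiltonian, whose flow we denote by $\varphi_{A,k}^t$. Along this flow
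\[
\dot r = 0 \,, \qquad \dot\tau = \tfrac1k\, \partial_pA \,, \qquad \dot p = -\tfrac1k\, \partial_\tau A \,.
\]
Let $\psi_A^t$ be the flow on $\Omega$ defined by these equations for $k = 1$. Then
\begin{equation}\label{eq:slow}
\pi_k \circ \varphi_{A,k}^t = \psi_A^{t/k} \circ \pi_k \,.
\end{equation}

Fix a smooth function $\chi: [0,\infty) \to [0,1]$ equal to $1$ on $[0,4]$ and to $0$ on $[8,\infty)$. Set $B = |p|\,\chi(r/|p|)$, extended by zero on $\{p = 0\}$. This is a reduced function. Fix also a positive reduced function $H$, independent of $\tau$, with $H \geq r$.

\begin{lemma}\label{lem:slow}
Suppose that $\Sk(W)$ is displaceable. For every $\delta > 0$ there is $\mu > 0$ such that
\[
\varphi_{B,k}^T \leq \varphi_{H,k}^{\,\mu + \delta T} \qquad \text{for all } T \geq 0 \text{ and all } k \geq 1 \,.
\]
\end{lemma}

\begin{proof}
As $B$ and $H$ do not depend on $\tau$, their flows on $M^{(k)}$ are the lifts of their flows on $M^{(1)}$. So we may assume $k = 1$, and we omit $\pi_1$ from the notation.

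The set $\{r \leq a\}$ is displaceable for small $a > 0$, hence by scaling for every $a$. Thus there is a compactly supported Hamiltonian $K_t$ on $W$ whose time-one map $h$ satisfies $r \circ h \geq 1/\delta$ on $\{r \leq 8\}$. The function $|p|\,K_t(|p|^{-1} \cdot x)$ extends by zero over $\{p = 0\}$ to a smooth homogeneous Hamiltonian on $W_1^\times$. Its time-one map $\hat h$ preserves $p$, and for $p \neq 0$ it sends the component $x$ to $|p| \cdot h(|p|^{-1} \cdot x)$.

On the support of $B$ we have $r \leq 8|p|$, and so
\[
H \circ \hat h \;\geq\; r \circ \hat h \;\geq\; |p|/\delta \;\geq\; B/\delta \,.
\]
Hence $B \leq \delta\,H \circ \hat h$ everywhere, which gives $\varphi_{B,1}^T \leq \hat h^{-1}\varphi_{H,1}^{\delta T}\,\hat h$. It remains to choose $\mu$ with $\hat h^{\pm1} \leq \varphi_{H,1}^{\mu/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\beta = r\,\chi(2|p|/r)$. This function equals $r$ on $\{|p| \leq 2r\}$ and vanishes near $\{r = 0\}$. Consider the reduced functions
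\[
A_0 = 0 \,, \qquad A_1 = \tfrac{1}{2\pi}\,\beta \sin 2\pi\tau \,, \qquad A_2 = \tfrac{1}{2\pi}\,\beta \cos 2\pi\tau \,,
\]
and the maps $\psi_i = \psi_{A_i}^1$. These maps are the identity near $\{r = 0\}$, so $B_i = B \circ \psi_i$ and $H \circ \psi_i$ are reduced.

The function $B$ is positive on $\{|p| \geq r/4\}$. At a point with $|p| \leq r/4$, the maps $\psi_1$ and $\psi_2$ change $p$ by $-r\cos2\pi\tau$ and $r\sin2\pi\tau$ respectively. One of these has absolute value greater than $r/2$, so one of the two images lies in $\{|p| \geq r/4\}$. Thus $B_0 + B_1 + B_2 > 0$ everywhere. The quotient of $\Omega$ by scaling is compact, so there are constants $c, C > 0$ such that
\[
B_0 + B_1 + B_2 \geq 2cH \qquad \text{and} \qquad H \circ \psi_i \leq CH \quad (i = 0,1,2) \,.
\]

Let $\mu$ be given by Lemma \ref{lem:slow} for $\delta = c/6C$, and fix $T > 6C\mu/c$. None of these constants depends on $k$. By \eqref{eq:slow}, the contactomorphism $\varphi_{A_i,k}^{\,k}$ of $M^{(k)}$ covers $\psi_i$. Conjugating the inequality of Lemma \ref{lem:slow} by it, we obtain
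\begin{equation}\label{eq:upper}
\varphi_{B_i,k}^T \;\leq\; \varphi_{H \circ \psi_i,\,k}^{\,\mu + \delta T} \;\leq\; \varphi_{H,k}^{\,C(\mu + \delta T)} \,.
\end{equation}

By \eqref{eq:slow} again, the Hamiltonian of the path $\varphi_{B_0,k}^t\,\varphi_{B_1,k}^t\,\varphi_{B_2,k}^t$ is the pullback by $\pi_k$ of
\[
B_0 + B_1 \circ \psi_{B_0}^{-t/k} + B_2 \circ \psi_{B_1}^{-t/k} \circ \psi_{B_0}^{-t/k} \,.
\]
As $k \to \infty$, its quotient by $H$ converges to $(B_0 + B_1 + B_2)/H$, uniformly on $\Omega$ and for $t \in [0,T]$. For large $k$ this Hamiltonian is therefore at least $cH$ for all $t \in [0,T]$. Together with \eqref{eq:upper}, this gives
\[
\varphi_{H,k}^{\,cT} \;\leq\; \varphi_{B_0,k}^T\,\varphi_{B_1,k}^T\,\varphi_{B_2,k}^T \;\leq\; \varphi_{H,k}^{\,3C\mu + cT/2} \,.
\]
So $\varphi_{H,k}^a \leq \id$ for $a = cT/2 - 3C\mu > 0$, and $M^{(k)}$ is not orderable.
\end{proof}

\section{From positive loops to contactomorphisms without translated chains}\label{s:C}

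In this section we prove Theorem \ref{thm:C}. We start with the analogue of Proposition \ref{prop:diagloop} for loops of contactomorphisms, this time with control at infinity.

\begin{prop}\label{prop:posloop}
If $\partial W$ is not orderable then there is an admissible contraction $\Theta_{t,s}$ in $\Q(W)$ whose momentum is positive everywhere.
\end{prop}

\begin{proof}
We use the notation of Lemma \ref{lem:spread}. By hypothesis there is a based contraction in $\Cont_0(\partial W)$ with momentum at least $\eta r$, for some $\eta \in (0,\eta_0]$. Let $\bar f$ be given by Lemma \ref{lem:ext} for $L = W$, $\ell = \eta r$ and $\epsilon = c_0\eta/2m$. The momentum of $f^i = h_i\bar fh_i^{-1}$ is at least $\eta b_i - \epsilon$. For $t, s \in [0,1]$ set
\[
\theta_{t,s} = g_{t\eta}^{-1} \circ \big( \varphi_{b_1}^{-t\eta} f^1_{t,s} \big) \circ \cdots \circ \big( \varphi_{b_m}^{-t\eta} f^m_{t,s} \big) \,.
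\]
This is the identity when $s = 0$, when $t = 0$ and when $t = 1$. For $s = 1$, the first factor has Hamiltonian at least $c_0\eta$, and each of the other $m$ factors has Hamiltonian at least $-\epsilon$. So the Hamiltonian of $t \mapsto \theta_{t,1}$ is positive.

Let $\kappa$ be a smooth increasing bijection of $[0,1]$, with $\kappa' > 0$ in the interior and all derivatives zero at the ends. Then $\theta'_{t,s} = \theta_{\kappa(t),s}$ is smooth on $S^1 \times [0,1]$. It is an admissible contraction whose momentum is positive for $t \neq 0$ and zero for $t = 0$. We take $\Theta_{t,s} = \theta'_{t,s} \circ \theta'_{t+1/2,\,s}$.
\end{proof}

\begin{prop}\label{prop:drift}
If $\partial W$ is not orderable then there is $\phi \in \Cont_0(M_1)$ such that $p \circ \phi < p$ everywhere on $W_1^\times$.
\end{prop}

\begin{proof}
Let $E$ and $F > 0$ be the generator and the momentum of the contraction $\Theta$ of Proposition \ref{prop:posloop}. There is $R_0 > 0$ such that $E$ agrees on $\{r \geq R_0\}$ with a homogeneous function $E^\infty$ on $W^\times$. For $\epsilon > 0$ and $p \neq 0$ define
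\[
G_s(x,q,p) = \epsilon|p|\; E_{q,s}\big( (\epsilon|p|)^{-1} \cdot x \big) \,.
\]
On $U = \{r > R_0\epsilon|p|\}$ this equals $E^\infty_{q,s}(x)$. It thus extends over $\{p = 0\}$ to a smooth homogeneous Hamiltonian on $W_1^\times$. Let $\phi$ be its time-one map. We show that $\phi$ decreases $p$ when $\epsilon$ is small, treating two regions separately.

\emph{Away from $\Sk(W) \times Y$.} Consider the flow of $E^\infty_{q,s}(x)$ on $W^\times \times Y$, which fixes $q$. By homogeneity there is $C \geq 1$ such that every trajectory $(x_s, q, p_s)$, $s \in [0,1]$, satisfies
\[
r(x_s) \geq r(x_0)/C \,, \qquad |p_s - p_0| \leq C\,r(x_0) \,.
\]
The difference $p_0 - p_1 = \int_0^1 \partial_qE^\infty_{q,s}(x_s)\,ds$ is homogeneous in $x_0$. By \eqref{eq:momentum} it equals $F_q(\Theta_{q,1}(x_0))$ when $r(x_0)$ is large. So it is always positive.

Set $R = 3CR_0$, and assume $\epsilon \leq 1/(3C^2R_0)$. If a point of $W_1^\times$ satisfies $r(x_0) \geq R\epsilon|p_0|$, then $r(x_0) > 0$ and
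\[
R_0\epsilon|p_s| \;\leq\; R_0\epsilon|p_0| + R_0\epsilon C\,r(x_0) \;\leq\; \frac{2\,r(x_0)}{3C} \;<\; r(x_s) \,.
\]
The trajectory stays in $U$, so it is a trajectory of $G$. Hence $\phi$ decreases $p$ at this point.

\emph{Near $\Sk(W) \times Y$.} Suppose that $r(x_0) < R\epsilon|p_0|$. Then $p_0 \neq 0$, and we denote its sign by $\sigma$. In the variable $y = (\epsilon|p|)^{-1} \cdot x \in W$, Hamilton's equations for $G$ read
\[
\dot y = X_E + \sigma\epsilon\,(\partial_qE)\,Z \,, \qquad
\dot q = \sigma\epsilon\,\big(E - dE(Z)\big) \,, \qquad
\frac{d}{ds}\log|p| = -\sigma\epsilon\,\partial_qE \,,
\]
where $E$ stands for $E_{q,s}(y)$.

The first two equations do not involve $|p|$ and depend smoothly on $\epsilon$. For $\epsilon = 0$ their solutions are $(\Theta_{q_0,s}(y_0), q_0)$. The initial conditions lie in the compact set $\{r \leq R\} \times S^1$, which is independent of $\epsilon$. For small $\epsilon$ the solutions therefore exist for $s \in [0,1]$, and by the third equation $p$ does not vanish along them. Moreover, by \eqref{eq:momentum},
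\[
I := \int_0^1 (\partial_qE)_{q_s,s}(y_s)\,ds \;\longrightarrow\; F_{q_0}\big(\Theta_{q_0,1}(y_0)\big) > 0
\]
as $\epsilon \to 0$, uniformly in the initial condition. So $I > 0$ for all these initial conditions once $\epsilon$ is small. Since $p_1 = e^{-\sigma\epsilon I}p_0$, we get $p_1 < p_0$ for both signs of $p_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\phi$ be given by Proposition \ref{prop:drift}. A contact form invariant under the rotations of $S^1$ corresponds to a positive homogeneous function $H$ that does not depend on $q$. Its Reeb flow $\varphi_H^t$ thus preserves $p$.

Suppose that $(x_0, \dots, x_{l-1})$ is a translated chain of $\phi$, with times $t_j$. Choose $z_0 \in W_1^\times$ over $x_0$ and set $z_{j+1} = \varphi_H^{t_j} \circ \phi\,(z_j)$. Then $z_l$ lies over $x_0$, and $H(z_l) = e^{-\sum g(x_j)}H(z_0) = H(z_0)$. Hence $z_l = z_0$. This is impossible, because $p(z_{j+1}) < p(z_j)$ for every $j$.
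\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

It remains to deduce statement (iv) from strong orderability. We use the following form of Theorem \ref{thm:AA}, a special case of \cite[Theorem 1.6]{AA}. We recall the argument for completeness.

\begin{lemma}[Allais--Arlove]\label{lem:AA}
Let $(M,\alpha)$ be closed and strongly orderable, and let $(\psi_t)_{t \in \R}$ be a path in $\Cont_0(M)$ with $\alpha(\partial_t\psi_t) \geq 1$. Then some $\psi_t$ has a fixed point at which its conformal factor vanishes.
\end{lemma}

\begin{proof}
Lift the path to the universal cover. For $T \geq 0$ we have $\psi_T \geq R_T\psi_0$ and $\psi_{-T} \leq R_{-T}\psi_0$. So for large $T$ there are positive paths from $\psi_{-T}$ to $\id$ and from $\id$ to $\psi_T$. Let $\beta_-$ and $\beta_+$ be the corresponding paths of Legendrian graphs, and let $\Gamma_t$ be the graph of $\psi_t$.

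Suppose that no $\Gamma_t$ meets the diagonal. Then there is a contact isotopy $(\sigma_t)_{|t| \leq T}$ of the contact product, compactly supported off the diagonal, with $\sigma_{-T} = \id$ and $\sigma_t(\Gamma_{-T}) = \Gamma_t$. The path $\beta_+$ followed by $\sigma_T(\beta_-)$ is a positive loop based at the diagonal. Its two corners can be rounded, since near them it consists of $1$-jets of functions increasing in time. The paths $\sigma_t(\beta_-)$ give a homotopy from this loop to the concatenation of $\beta_+$, the reverse of $(\Gamma_t)_{|t| \leq T}$ and $\beta_-$, which is contractible. This contradicts strong orderability.
\end{proof}

\begin{prop}\label{prop:infinite}
If $N \geq 2$ and $M_N$ is strongly orderable then statement (iv) of Theorem \ref{thm:main} holds.
\end{prop}

\begin{proof}
Fix a contact form $\alpha$, a sequence $(\phi_0, \dots, \phi_{l-1})$ in $\Cont_0(M_N)$ and an integer $k \geq 1$. The map $(q,p) \mapsto (kq, p/k)$ of $T^*\T^N$ preserves the Liouville form, so it induces a contact covering $\pi: M_N \to M_N$. Its deck group $D \cong (\Z/k)^N$ consists of rotations of $\T^N$, and is thus contained in $\Cont_0(M_N)$.

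Lifting isotopies, we get lifts $\phi_j' \in \Cont_0(M_N)$ of the $\phi_j$ that commute with $D$. The Reeb flow $R'_t$ of $\pi^*\alpha$ commutes with $D$ as well. Set
\[
\psi_t = R'_t \circ \phi'_{l-1} \circ \cdots \circ R'_t \circ \phi'_0 \,.
\]
Its contact Hamiltonian with respect to $\pi^*\alpha$ is at least $1$.

Let $\mathbf{x} = (x_j)$ be a symmetric translated chain of the given sequence. The set $T(\mathbf{x})$ of times $t$ with $x_{j+1} = R_t \circ \phi_j(x_j)$ for all $j$ is a coset of the group
\[
\Pi = \{\, \tau \in \R \;|\; R_\tau(x_j) = x_j \text{ for all } j \,\} \,,
\]
which is discrete, hence cyclic. For $t \in T(\mathbf{x})$, the map $\psi_t$ acts on the fibre $\pi^{-1}(x_0)$ as an element $e(\mathbf{x},t)$ of $D$. Likewise, for $\tau \in \Pi$ the map $R'_\tau$ acts on $\pi^{-1}(x_j)$ as an element $e_j(\tau)$, and $e_j: \Pi \to D$ is a homomorphism. We have
\[
e(\mathbf{x}, t + \tau) = e(\mathbf{x}, t) + \sum_j e_j(\tau) \,.
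\]
So $e(\mathbf{x}, \cdot)$ takes values in a coset of a cyclic subgroup of $D$. Such a coset has at most $k$ elements.

On the other hand, let $d \in D$. By Lemma \ref{lem:AA}, some $d^{-1} \circ \psi_t$ has a fixed point with vanishing conformal factor. Its projection is the first point of a symmetric translated chain $\mathbf{x}$ with $e(\mathbf{x},t) = d$. As $D$ has $k^N$ elements, there are at least $k^{N-1}$ symmetric translated chains. Since $k$ is arbitrary and $N \geq 2$, there are infinitely many.
\end{proof}

We can now prove Theorem \ref{thm:main}. The implications (ii) $\Rightarrow$ (i) and (iv) $\Rightarrow$ (iii) $\Rightarrow$ (v) are immediate from the definitions.

Suppose first that $\Sk(W_N)$ is not displaceable for any $N$. Then (vi) always holds. Theorem \ref{thm:A}, applied to the Liouville manifold $W_N$, shows that $M_N$ is strongly orderable for every $N$. By Proposition \ref{prop:infinite}, statement (iv) holds for $N \geq 2$. So all six statements hold for all $N \geq 2$, and we set $N_0 = 2$.

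Suppose now that $\Sk(W_{N_1})$ is displaceable for some $N_1 \geq 0$. Then $\Sk(W_N)$ is displaceable for all $N \geq N_1$, so (vi) fails for these $N$. Theorem \ref{thm:B}, applied to $W_{N-1}$, shows that (i) fails for all $N \geq N_1 + 1$, and hence so does (ii). Theorem \ref{thm:C}, applied to $W_{N-1}$, then shows that (v) fails for all $N \geq N_1 + 2$, and hence so do (iii) and (iv). Thus all six statements fail for all $N \geq N_0 := N_1 + 2$. \qed

\end{document}
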